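# On the degree of non-locality in the Aharonov-Bohm effect

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the Coulomb gauge, the magnetic field at distance $d$ contributes to the vector potential with a weight of at most $1/(4\pi d^2)$. We show that no linear formula improves on the coefficient $1/(4\pi)$, but that a non-linear choice of gauge reduces it to $1/15$ for every field. No gauge reduces it below $1/(2\pi^2)$, so a description of the Aharonov-Bohm phase by fields must have an inverse-square tail. The reduction follows from a new inequality for closed curves: their Möbius cross energy is at least 15 times their linking number, in place of the factor $4\pi$ given by Gauss's integral.

## I. INTRODUCTION

Whether the Aharonov-Bohm (AB) effect [1] can be described by fields alone is still debated. Vaidman [2] proposed that potentials become unnecessary once their source is quantized, and Aharonov, Cohen and Rohrlich [3] replied that a description by fields must be non-local. Stewart [4] supported them by writing the Coulomb-gauge potential as an integral over the magnetic field at all other points. Later accounts in terms of the overlap between the fields of the electron and the solenoid [5, 6] lead to the same integral, and Gao [7] has stressed their connection with the Coulomb gauge.

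A formula in one gauge does not show how much non-locality is unavoidable. Gauges that minimize integral norms of the potential have been studied [8, 9]. In this paper we ask how weakly the potential at each point can depend on distant fields, and we show that the Coulomb gauge is optimal among linear formulae but is *not* optimal among all gauges. We treat static fields that are smooth, divergence-free and zero outside a bounded region.

## II. THE STRENGTH OF THE NON-LOCALITY

The potential used in [4] is

$$\mathbf A_C(\mathbf r)=\int d^3r'\,\frac{\mathbf B(\mathbf r')\times(\mathbf r-\mathbf r')}{4\pi|\mathbf r-\mathbf r'|^3}. \tag{1}$$

A charge $q$ taken round a closed path $\gamma$ acquires the phase $q\Phi/\hbar$, where $\Phi=\oint_\gamma\mathbf A_C\cdot d\mathbf l$. All curves below are piecewise continuously differentiable.

Let $k\ge0$ be a function of distance such that $k(|\mathbf r|)$ is locally integrable in three dimensions, and put

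$$W(\mathbf r)=\int d^3r'\,k(|\mathbf r-\mathbf r'|)\,|\mathbf B(\mathbf r')|. \tag{2}$$

We call $k$ a *sufficient weight* if, for every field and every closed path,

$$|\Phi|\le\oint_\gamma W\,dl. \tag{3}$$

This gauge-invariant condition holds exactly when every field has a potential with $|\mathbf A|\le W$ almost everywhere (Appendix B). Equation (1) shows that $1/(4\pi d^2)$ is sufficient. For $\mathbf A_C$ this bound cannot be lowered, because it is approached at the centre of a thin circular ring of flux.

Condition (3) also constrains models that have no potential. Suppose that the electron, with any systems coupled to it, starts in a state independent of $\mathbf B$ and evolves unitarily along each arm of $\gamma$. Suppose also that the generator per unit length differs in norm from its zero-field value by at most $|q|W/\hbar$. The overlap of the two arms then differs from its zero-field value by at most $(|q|/\hbar)\oint W\,dl$. If the model gives AB fringes of full contrast, this difference has modulus $|e^{iq\Phi/\hbar}-1|$. Replacing $\mathbf B$ by $\epsilon\mathbf B$ and letting $\epsilon\to0$ gives (3).

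Two lower bounds are proved in Appendix C. First, every sufficient weight obeys

$$\limsup_{d\to\infty}d^2k(d)\ge\frac1{2\pi^2}. \tag{4}$$

This excludes local action of the field in such models, and also action with any decay faster than the inverse square. Second, suppose that a potential is given for every field by a linear formula $\mathbf A(\mathbf r)=\int d^3r'\,K(\mathbf r,\mathbf r')\mathbf B(\mathbf r')$, where the matrix $K$ has operator norm at most $k(|\mathbf r-\mathbf r'|)$. Then

$$\limsup_{d\to\infty}d^2k(d)\ge\frac1{4\pi}, \tag{5}$$

so (1) is the best formula of its kind.

Our main result is that the limit (5) can be broken. *Every field has a vector potential that satisfies, almost everywhere,*

$$|\mathbf A(\mathbf r)|\le\frac1{15}\int d^3r'\,\frac{|\mathbf B(\mathbf r')|}{|\mathbf r-\mathbf r'|^2}. \tag{6}$$

The potential differs from (1) by the gradient of a locally Lipschitz function. By (5), no linear integral formula can produce it.

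Equation (6) rests on a geometrical inequality. For disjoint closed curves $\gamma$ and $\Gamma$ with linking number $\mathrm{Lk}$, we prove in Appendix A that

$$E(\gamma,\Gamma)\equiv\oint_\gamma\oint_\Gamma\frac{dl\,dl'}{|\mathbf r-\mathbf r'|^2}\ \ge\ 15\,|\mathrm{Lk}|. \tag{7}$$

Here $E$ is the Möbius cross energy of Freedman, He and Wang [10]. Gauss's linking integral gives $E\ge4\pi|\mathrm{Lk}|$. Agol, Marques and Neves [11] proved that $E\ge2\pi^2$ for every non-split pair of disjoint rectifiable closed curves, with equality for the standard Hopf link of two circles. Critical links near that minimum are studied in [12]. The bound of [11] does not grow with the linking number, and to our knowledge the coefficient $4\pi$ has not previously been improved. Equation (7) is stronger than both bounds whenever $|\mathrm{Lk}|\ge2$.

If $\gamma$ is a simple plane curve, as in the usual interferometer, the theorem of [11] implies that (3) holds with the best possible weight $1/(2\pi^2d^2)$ (Appendix B). For general paths we have not found the exact coefficient. The least $C$ for which $C/d^2$ is sufficient satisfies

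$$\frac1{2\pi^2}\le C\le\frac1{15}<\frac1{4\pi}, \tag{8}$$

the three numbers being about 0.0507, 0.0667 and 0.0796. We conjecture that $C=1/(2\pi^2)$.

These results concern dependence on the static field $\mathbf B$. They do not address descriptions whose local variables combine the potential with the wave function [13]. Within that scope they make the conclusion of [3, 4] quantitative and independent of gauge. The inverse-square tail is unavoidable, but part of its strength in (1) is due to the choice of gauge.

## APPENDIX A

We prove (7). Let $\mathbf A_\Gamma$ be the potential (1) of a unit flux along $\Gamma$, so that $\oint_\gamma\mathbf A_\Gamma\cdot d\mathbf l=\mathrm{Lk}$. For each $\epsilon>0$ we construct a smooth single-valued function $\chi$ such that

$$|4\pi N\mathbf A_\Gamma(\mathbf x)+\nabla\chi(\mathbf x)|\le\oint_\Gamma\frac{dl}{|\mathbf x-\mathbf y|^2}+o(1) \tag{9}$$

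as $\epsilon\to0$, uniformly for $\mathbf x$ on $\gamma$. The constant $N$ will satisfy $4\pi N>15$. Integrating (9) round $\gamma$ removes the gradient and gives (7).

*The spanning surface.* Give the half-space of points $(\mathbf y,h)$, with $\mathbf y\in\mathbb R^3$ and $h>0$, the hyperbolic metric $(d\mathbf y^2+dh^2)/h^2$. Lift $\Gamma$ to height $\epsilon$, and let $\Sigma$ be an oriented surface of least hyperbolic area with this boundary. Spanning surfaces of this kind were studied by Anderson [14].

We understand $\Sigma$ as an integral current, and need no regularity theory. It exists by the compactness theorem of Federer and Fleming [15]. Competitors may be confined to a closed hyperbolic ball containing the boundary, since nearest-point projection onto the ball does not increase area. Thus $\Sigma$ has compact support, obeys Stokes' theorem and has an oriented tangent plane $T$ almost everywhere.

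From now on all lengths, areas and derivatives are Euclidean, and area is counted with multiplicity. For any smooth vector field $Z$ on the half-space,

$$\int_\Sigma\frac{dS}{h^2}\Big(\mathrm{div}_TZ-\frac{2Z_h}{h}\Big)\le\oint_{\partial\Sigma}\frac{|Z|}{h^2}\,dl, \tag{10}$$

where $\mathrm{div}_TZ$ is the trace of $\nabla Z$ over $T$. To see this, move $\Sigma$ along $-Z$ for a short time $\tau$ and restore its boundary by adding the strip that the boundary sweeps out. To first order, the motion lowers the hyperbolic area by $\tau$ times the left side, and the strip adds at most $\tau$ times the right side. The total cannot decrease.

*The gauge function.* Fix $\mathbf x$ and a unit vector $\mathbf e$. Let $(\rho,\theta,\phi)$ be spherical coordinates of $\mathbf y-\mathbf x$ with polar axis $\mathbf e$, and put

$$\rho=R\sin\beta,\quad h=R\cos\beta,\quad s=\sin\beta,\quad c=\cos\beta,\quad u=c^2,\quad w=1+u.$$

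Define

$$\xi=3.85-0.41u,\qquad g(\beta)=\int_0^\beta\frac{s^2c\,(8-\xi)}{w^2}\,d\beta,\qquad N=2-g(\pi/2). \tag{11}$$

Write $L=\sqrt2\ln(1+\sqrt2)=1.24645\ldots$ Since $w=2-s^2$, we have

$$\int_0^1\frac{s^2ds}{w}=L-1,\qquad\int_0^1\frac{s^2ds}{w^2}=\frac12-\frac L4.$$

With $8-\xi=3.74+0.41w$, these give

$$N=0.54+0.525L=1.19438\ldots,\qquad4\pi N=15.009\ldots \tag{12}$$

The gauge function is a weighted solid angle of $\Sigma$,

$$\chi(\mathbf x)=\int_\Sigma g\,\sigma,\qquad\sigma=\sin\theta\,d\theta\wedge d\phi. \tag{13}$$

It does not depend on $\mathbf e$. Because $g$ is odd in $\beta$ and of order $\beta^3$, the form $g\sigma$ is smooth across the line $\rho=0$. Hence $\chi$ is smooth and single-valued.

Let $\alpha=\sin^2\theta\,d\phi/\rho$. From (1), $4\pi\,\mathbf e\cdot\mathbf A_\Gamma=\oint_{\partial\Sigma}\alpha$. Contraction with $\mathbf e$ gives $\iota_{\mathbf e}\sigma=-\alpha$ and $\iota_{\mathbf e}d\beta=c\cos\theta/R$. Moving $\mathbf x$ along $\mathbf e$ changes $g\sigma$ by minus its Lie derivative, so Cartan's formula gives

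$$\mathbf e\cdot\nabla\chi=\oint_{\partial\Sigma}g\alpha-\int_\Sigma g'\Big(\frac{c\cos\theta}{R}\,\sigma+d\beta\wedge\alpha\Big). \tag{14}$$

Applying Stokes' theorem to the smooth form $2s^3\alpha/w$, we obtain

$$\mathbf e\cdot(4\pi N\mathbf A_\Gamma+\nabla\chi)=\oint_{\partial\Sigma}\Big(N+g-\frac{2s^3}{w}\Big)\alpha+\int_\Sigma\omega, \tag{15}$$

where

$$\omega=d\Big(\frac{2s^3}{w}\alpha\Big)-g'\Big(\frac{c\cos\theta}{R}\,\sigma+d\beta\wedge\alpha\Big).$$

The bracket in the boundary term of (15) vanishes at $\beta=\pi/2$. That term therefore tends to zero with $\epsilon$, uniformly in $\mathbf e$ and in $\mathbf x\in\gamma$.

Using $d(2s^2/w)/d\beta=8sc/w^2$, we find

$$\omega=\frac1{Rw^2}\Big[\sin^2\theta\Big(sc\,\xi\,d\beta-2s^2w\frac{dR}{R}\Big)+s^2(4-4u+u\xi)\sin\theta\cos\theta\,d\theta\Big]\wedge d\phi.$$

Introduce the orthonormal coframe $e_\beta=R\,d\beta$, $e_R=dR$, $e_\theta=Rs\,d\theta$, $e_\phi=Rs\sin\theta\,d\phi$, and identify it with its dual frame. Then

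$$\omega=\frac{v\wedge e_\phi}{R^3cw^2},\qquad v=v_1\sin\theta+v_2\cos\theta, \tag{16}$$

with

$$v_1=u\xi\,e_\beta-2scw\,e_R,\qquad v_2=c\,(4-4u+u\xi)\,e_\theta.$$

*The comparison field.* In (10) take the smooth field $Z=z\,e_\beta$, with $z=c^2s/w$. Its non-zero derivatives along the frame are

$$\nabla_{e_\beta}Z=\frac{z'e_\beta-z\,e_R}{R},\qquad\nabla_{e_\theta}Z=\frac{zc}{Rs}e_\theta,\qquad\nabla_{e_\phi}Z=\frac{zc}{Rs}e_\phi.$$

Also $Z_h=-sz$, $z'=c(u^2+3u-2)/w^2$ and $|Z|/h^2=s/(wR^2)\le1/\rho^2$. Equation (10) becomes

$$\int_\Sigma\frac{\mathrm{tr}_TQ}{R^3cw^2}\,dS\le\oint_\Gamma\frac{dl}{|\mathbf x-\mathbf y|^2}, \tag{17}$$

where, in the order $(e_\beta,e_R,e_\theta,e_\phi)$,

$$Q=\begin{pmatrix}3u-1&-scw/2&0&0\\-scw/2&1-u^2&0&0\\0&0&w&0\\0&0&0&w\end{pmatrix}.$$

By (15)–(17), equation (9) will follow if every oriented plane $T$ satisfies

$$|(v\wedge e_\phi)(T)|\le\mathrm{tr}_TQ. \tag{18}$$

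It is enough to check this where the frame is defined, since the original integrands are continuous functions of the point and the plane.

*The algebraic inequality.* Let $Q_3$ be the upper $3\times3$ block of $Q$, and let $M=Q_3+(1-u)I$. We first show that, for every vector $n$,

$$(v\cdot n)^2\le8u\;n\cdot Mn. \tag{19}$$

The Cauchy-Schwarz inequality gives $(v\cdot n)^2\le(v_1\cdot n)^2+(v_2\cdot n)^2$, so the two blocks of $M$ may be treated separately. In the $\theta$ block, $M_{\theta\theta}=2$ and $|v_2|^2\le16u$ because $0<\xi<4$. In the $(\beta,R)$ block,

$$8uM-v_1v_1^{\mathsf T}=\begin{pmatrix}u^2(16-\xi^2)&2u\,scw\,(\xi-2)\\2u\,scw\,(\xi-2)&4u(1-u)(3-u^2)\end{pmatrix}.$$

The diagonal entries are non-negative. The determinant is $4u^3(1-u)F(u)$, where

$$F=(16-\xi^2)(3-u^2)-w^2(\xi-2)^2=0.11+4.143u-2.2384u^2-1.9762u^3. \tag{20}$$

This polynomial is concave on $[0,1]$, with $F(0)=0.11$ and $F(1)=0.0384$. It is therefore positive there, which proves (19). In particular $M$ is positive semidefinite.

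Next, any two eigenvalues of $Q_3$ have a sum of at least $2u$. The two from the $(\beta,R)$ block have sum $3u-u^2\ge2u$. Either of them, added to the third eigenvalue $w$, gives at least $2u$ because $M=Q_3+(w-2u)I$ is positive semidefinite.

Every plane $T$ has an orthonormal basis of the form $n$ and $\lambda e_\phi+\sqrt{1-\lambda^2}\,n'$, where $n$ and $n'$ are orthonormal and perpendicular to $e_\phi$. Then $|(v\wedge e_\phi)(T)|=|\lambda\,v\cdot n|$, and

$$\begin{aligned}\mathrm{tr}_TQ&=\lambda^2(n\cdot Q_3n+w)+(1-\lambda^2)(n\cdot Q_3n+n'\cdot Q_3n')\\&\ge2u+\lambda^2\,n\cdot Mn\ \ge\ |\lambda|\sqrt{8u\;n\cdot Mn}\ \ge\ |\lambda\,v\cdot n|.\end{aligned}$$

This proves (18), and hence (9) and (7).

## APPENDIX B

We pass from curves to fields by closing long field lines, as Arnold did for the helicity [16]. Fix $\gamma$, and suppose that $|\mathrm{Lk}|\le C\,E(\gamma,\Gamma)$ for every closed $\Gamma$ disjoint from it. The function $U(\mathbf y)=\oint_\gamma dl/|\mathbf r-\mathbf y|^2$ is locally integrable. Let $D$ be a ball containing the support of $\mathbf B$, and choose a point $\mathbf o\in D$ not on $\gamma$.

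For $\mathbf y\in D$, form a closed curve $\Gamma_{\mathbf y}$ by going straight from $\mathbf o$ to $\mathbf y$, following the flow of $\mathbf B$ for a time $\tau$, and returning straight to $\mathbf o$. The flow maps $D$ onto itself and preserves volume, so

$$\int_Dd^3y\;E(\gamma,\Gamma_{\mathbf y})=\tau\int d^3y\;U|\mathbf B|+2J,\qquad J=\int_Dd^3y\int_{[\mathbf o,\mathbf y]}U\,dl. \tag{21}$$

The constant $J$ is finite because $U$ is locally integrable and is bounded near $\mathbf o$. Curves that meet have infinite cross energy, so almost every $\Gamma_{\mathbf y}$ avoids $\gamma$.

The linking number is the integral round $\Gamma_{\mathbf y}$ of $\mathbf A_\gamma$, the potential (1) of a unit flux along $\gamma$. The outward and return segments cancel on integration over $\mathbf y$, leaving

$$\int_Dd^3y\;\mathrm{Lk}(\gamma,\Gamma_{\mathbf y})=\tau\int d^3y\;\mathbf A_\gamma\cdot\mathbf B=\tau\Phi. \tag{22}$$

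Dividing by $\tau$ and letting $\tau\to\infty$ gives $|\Phi|\le C\int U|\mathbf B|\,d^3y$. This is (3) with $k=C/d^2$. By (7) we may take $C=1/15$ for every $\gamma$.

To obtain the potential from (3), we use the standard action potential of Hamilton-Jacobi theory [17],

$$\Lambda(\mathbf r)=\inf\int_{\mathbf 0}^{\mathbf r}(W\,dl-\mathbf A_C\cdot d\mathbf l), \tag{23}$$

where the infimum is over all paths. Closing each path with a straight segment and applying (3) shows that $\Lambda$ is finite. Extending a path by a segment shows that $\Lambda(\mathbf r+\boldsymbol\delta)-\Lambda(\mathbf r)$ is at most the integral along that segment.

Since $W$ and $\mathbf A_C$ are continuous, $\Lambda$ is locally Lipschitz. Wherever it is differentiable, $\mathbf e\cdot(\mathbf A_C+\nabla\Lambda)\le W$ for every unit vector $\mathbf e$. Thus $\mathbf A=\mathbf A_C+\nabla\Lambda$ obeys $|\mathbf A|\le W$ almost everywhere, which proves (6). Conversely, such a bound gives (3) for almost every translate of $\gamma$, and so for $\gamma$ itself by continuity.

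Finally, let $\gamma$ be a simple plane curve. By approximation, we may assume that $\Gamma$ is a polygon transverse to its plane, which cuts $\Gamma$ into arcs. Counting signed crossings of the region inside $\gamma$ shows that, on each side of the plane, at least $|\mathrm{Lk}|$ arcs join the inside of $\gamma$ to the outside.

Each such arc and its mirror image form a closed curve that links $\gamma$ once. By [11], the arc contributes at least $\pi^2$ to $E$. Hence $E\ge2\pi^2|\mathrm{Lk}|$, and (21) and (22) give (3) for this path with $k=1/(2\pi^2d^2)$.

## APPENDIX C

To prove (4), suppose that $k(d)\le C/d^2$ for $d\ge d_0$. Take two linked circles with $E=2\pi^2$ [10, 11], and enlarge the pair until their separation exceeds $2d_0$. This leaves $E$ unchanged. Use one circle as the path, and place a smooth tube of unit flux along the other. As the tube becomes thin, (3) gives $1\le2\pi^2C$. The path is plane and lies where the field vanishes, so this also shows that the weight found for plane paths is the best possible.

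To prove (5), let $K^C_{ij}=\varepsilon_{ijl}\,x_l/(4\pi|\mathbf x|^3)$ be the kernel of (1), where $\mathbf x=\mathbf r-\mathbf r'$. Repeated indices are summed. The difference $K-K^C$ maps every curl of compact support to a curl-free field. Sums of products of test functions are dense, so

$$\int d^3r\,d^3r'\,(K-K^C)_{ij}\,\varepsilon_{iab}\,\varepsilon_{jmn}\,\partial_a\partial'_mP_{bn}=0 \tag{24}$$

for every smooth $P(\mathbf r,\mathbf r')$ of compact support.

Let $f$ be a smooth radial function of compact support with $\int f\,d^3x=0$. By Newton's theorem, $f=\nabla^2G$ for a radial $G$ of compact support. Choose

$$P_{bn}=\psi(\mathbf r/\ell)\,\varepsilon_{bnl}\,\partial_lG(\mathbf x),$$

where $\psi\ge0$ is a test function of unit integral. The expression multiplying $(K-K^C)_{ij}$ in (24) is then $-\psi\,\varepsilon_{ijl}\,\partial_lf$, apart from terms of order $1/\ell$. Those terms contribute $O(\ell^2)$ to the integral.

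The main term with $K^C$ has modulus $2|f(0)|\ell^3$. The matrix $\varepsilon_{ijl}\partial_lf$ has singular values $|f'|,|f'|,0$, so its contraction with $K$ is at most $2k|f'|$ in modulus. Dividing by $2\ell^3$ and letting $\ell\to\infty$ gives

$$|f(0)|\le4\pi\int_0^\infty x^2k(x)\,|f'(x)|\,dx. \tag{25}$$

Suppose again that $k(d)\le C/d^2$ for $d\ge d_0$. Let $f_0$ be a smooth non-increasing function of compact support that equals 1 on $[0,d_0]$, and take $f(x)=f_0(x)-\mu^{-3}f_0(x/\mu)$ with $\mu>1$. Equation (25) gives $1-\mu^{-3}\le4\pi C(1+\mu^{-3})$. Letting $\mu\to\infty$ gives $C\ge1/(4\pi)$, which is (5).
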